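\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\J{\mathcal J}
\def\U{\mathcal U}
\def\O{\mathcal O}
\def\S{\mathcal S}
\def\C{\mathcal C}
\def\e{\epsilon}
\def\dist{\operatorname{dist}}

\begin{document}
\title[The decreasing part of the multifractal spectrum]{The decreasing part of the multifractal spectrum for almost all self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^q$-spectrum of self-affine measures at negative $q$, and the decreasing part of their multifractal spectrum, for almost all translations. When the affinity dimension is below one, the multifractal formalism holds at every $q<0$. For diagonal and conformal linear parts of larger dimension, we show that a formula of Falconer's type continues past $q=0$. It can then give way to a second branch, which comes from the points with a unique coding and depends on the translations. We obtain the $L^q$-spectrum on the whole negative half-line for typical self-similar measures of similarity dimension above $d$, and for typical diagonal measures of affinity dimension between one and two, apart from four small values of the number of maps.
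\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Let $\xi$ be a compactly supported probability measure on $\R^d$. Denote by $E(\xi,\alpha)$ the set of points $z$ at which the local dimension $d(\xi,z)=\lim_{r\to0}\log\xi(B_r(z))/\log r$ exists and equals $\alpha$. The $L^q$-spectrum of $\xi$ is the concave function
$$
\tau(\xi,q)=\liminf_{r\to0}\frac{\log\sup\sum_n\xi(B_r(z_n))^q}{\log r},
$$
where the supremum runs over packings by closed balls centred in the support. With $\dim_H\emptyset=-\infty$, one always has \cite{LN,Ols}
\begin{equation}\label{mf}
\dim_HE(\xi,\alpha)\le\inf_{q\in\R}(\alpha q-\tau(\xi,q)).
\end{equation}
The \emph{multifractal formalism} holds at $\alpha$ if this is an equality. Positive $q$ corresponds to the increasing part of the spectrum $\alpha\mapsto\dim_HE(\xi,\alpha)$, and negative $q$ to its decreasing part.

Fix invertible $d\times d$ matrices $T_1,\dots,T_m$, $m\ge2$, with $\lambda:=\max\|T_i\|<1/2$, and a positive probability vector $(p_1,\dots,p_m)$. For $a=(a_1,\dots,a_m)\in\R^{md}$ put $S_i=T_i+a_i$. Let $\pi^a$ be the coding map from $\Sigma=\{1,\dots,m\}^\N$ onto the attractor. Let $\mu$ be the Bernoulli measure on $\Sigma$ with weights $p_i$. Its image $\mu^a$ under $\pi^a$ is a \emph{self-affine measure}.

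Falconer \cite{Fal99} computed $\tau(\mu^a,q)$ for $1<q\le2$ and Lebesgue almost every $a$. He asked what happens for other $q$, and what the multifractal structure of $\mu^a$ is. Barral and Feng \cite{BF} extended his formula to parts of the ranges $0<q<1$ and $q>2$ and obtained part of the spectrum. They treated arbitrary matrices when the dimensions involved are below one, and diagonal matrices or similitudes otherwise. Batsis, K\"aenm\"aki and Kempton \cite{BKK} proved deterministic planar versions. All these results concern $q>0$.

Much less is known for $q<0$ when the pieces overlap. For self-similar measures with exact overlaps the spectrum can have isolated points and the formalism can fail \cite{HL,Shm05,FL}. Jordan, Shmerkin and Solomyak \cite{JSS} used unique expansions to bound the spectrum of Bernoulli convolutions from below. B\'ar\'any, Simon and \'Spiewak \cite{BSS} proved the formalism on the whole spectrum for typical self-similar measures on the line of similarity dimension less than one, together with a version in $\R^d$. The present paper treats self-affine measures, and it includes the case in which the measure, or a projection of it, has massive overlaps.

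We need some notation. For a word $I=i_1\dots i_n$ write $T_I=T_{i_1}\cdots T_{i_n}$, and define $S_I$ and $p_I$ similarly. If $\alpha_1(T)\ge\dots\ge\alpha_d(T)$ are the singular values of $T$, then $\phi^s(T)=\alpha_1\cdots\alpha_{n-1}\alpha_n^{s-n+1}$ for $n-1\le s\le n\le d$. Let $s_0$ be the affinity dimension \cite{Fal88}. For a measure $\eta$ on $\Sigma$ invariant under the shift $\sigma$, let $h(\eta)$ be its entropy and put
$$
\ell(\eta)=-\int\log p_{x_1}\,d\eta,\qquad \chi_1(\eta)=-\lim_{n\to\infty}\frac1n\int\log\|T_{x|n}\|\,d\eta .
$$
For ergodic $\eta$, the Lyapunov dimension $\dim_{LY}\eta$ is the largest $s\in[0,d]$ such that $h(\eta)+\lim\frac1n\int\log\phi^s(T_{x|n})\,d\eta\ge0$.

Our first result allows arbitrary matrices.

\begin{thm}\label{thin}
Assume that $s_0<1$. Put $D(q)=\min_\eta(q\ell(\eta)-h(\eta))/\chi_1(\eta)$, where $\eta$ runs over the invariant measures. Then for almost every $a$ and all $q<0$ we have $\tau(\mu^a,q)=D(q)$, and the multifractal formalism holds at $D'(q-)$ and $D'(q+)$.
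\end{thm}

Our main results concern larger dimensions, where the answer is different. We consider matrices of the form
\begin{equation}\label{block}
T_i=\operatorname{diag}(t_{i,1}O_{i,1},\dots,t_{i,L}O_{i,L}),\qquad \tfrac12>t_{i,1}>\dots>t_{i,L}>0,
\end{equation}
with $O_{i,l}$ orthogonal of size $d_l$. This class contains the diagonal matrices of \cite{BF} (all $d_l=1$) and all similitudes ($L=1$). Write $t_{I,l}$ for the product of the ratios along $I$, and $\chi_l(\eta)=-\int\log t_{x_1,l}\,d\eta$. The first $l$ blocks form an iterated function system of their own. We call it the $l$-th \emph{factor}, and denote its coding map, attractor and measure by $\pi_l$, $F_l$ and $\mu_l$.

Let $j$ be the largest index with $\sum_i\prod_{l\le j}t_{i,l}^{d_l}>1$. Put $k=d_1+\dots+d_j$ and $\chi=\sum_{l\le j}d_l\chi_l$. We make three assumptions.
\begin{itemize}
\item[(A1)] $j\ge1$, and if $j<L$ then $s_0\ne k+d_{j+1}$.
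\item[(A2)] $m>k+2\max_{l\le j}d_l$.
\item[(A3)] $j=1$ or $h(\mu)\ge\chi(\mu)$.
\end{itemize}
Since $m>2^k$, condition (A2) fails only when $j=1$ and $(k,m)$ is $(1,3)$, $(2,5)$, $(2,6)$ or $(3,9)$.

Define $\Lambda(q)$ by $\sum_ip_i^qt_{i,1}^{-\Lambda(q)}=1$. If $h(\mu)\ge\chi(\mu)$, put $\theta=1$ and $\kappa_l=d_l$ for $l\le j$. Otherwise $j=1$. In that case let $\theta\in(0,1)$ solve $\theta\Lambda'(\theta)-\Lambda(\theta)=d_1$, and put $\kappa_1=\Lambda'(\theta)$; this is the slope of the linear part in \cite[Theorem 6.4(3)]{BF}. Let $\kappa=\sum_{l\le j}\kappa_l$. If $j<L$, define $D(q)$ and $\alpha(\eta)$ by
\begin{equation}\label{D}
\sum_{i=1}^mp_i^q\,t_{i,j+1}^{-D(q)}\prod_{l\le j}\Big(\frac{t_{i,j+1}}{t_{i,l}}\Big)^{q\kappa_l-d_l}=1,
\qquad
\alpha(\eta)=\kappa+\frac{\ell(\eta)-\sum_{l\le j}\kappa_l\chi_l(\eta)}{\chi_{j+1}(\eta)} .
\end{equation}
When $\theta=1$, the first equation is Falconer's, with the expression for $\phi^s$ on $[k,k+d_{j+1}]$ used for all $s$. If $j=L$, put $D(q)=\kappa q-d$ and $\alpha(\eta)=\kappa$. In both cases let
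$$
\Phi(\alpha)=\max\{\dim_{LY}\eta:\ \eta\text{ Bernoulli},\ \alpha(\eta)\ge\alpha\},
$$
with $\max\emptyset=-\infty$, and let $\alpha_{\max}$ be the maximum of $\alpha(\eta)$. Call $\alpha$ \emph{admissible} if $\alpha=D'(0)$, or if $\alpha>D'(0)$ and $\alpha\neq\alpha_{\max}$.

\begin{thm}\label{mainA}
Assume \eqref{block} and {\rm(A1)--(A3)}. For almost every $a$ there are $q_0<0$ and $k_0<k$ with the following properties.
\begin{itemize}
\item[(i)] If $q_0\le q\le0$, then $\tau(\mu^a,q)=D(q)$ and the multifractal formalism holds at $D'(q)$.
\item[(ii)] For all admissible $\alpha$,
$$\Phi(\alpha)\le\dim_HE(\mu^a,\alpha)\le\max\{\Phi(\alpha),k_0\}.$$
Moreover $\dim_HE(\mu^a,D'(q))=qD'(q)-D(q)$ for every $q\le0$ for which this number is at least $k$.
\end{itemize}
\end{thm}

When $j=1$ we can identify what lies beyond $q_0$ and below $k_0$. Let $\U=\U^a$ be the set of $x\in\Sigma$ such that $x$ is the only coding of $\pi_jx$. Define
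$$
\Theta(q)=\min\Big\{\frac{q\ell(\eta)-h(\eta)}{\chi_1(\eta)}:\ \eta\text{ ergodic},\ \eta(\U)=1\Big\}.
$$

\begin{thm}\label{mainB}
Assume \eqref{block}, {\rm(A1)}, {\rm(A2)} and $j=1$. For almost every $a$ the following hold.
\begin{itemize}
\item[(i)] For all $q<0$,
$$\tau(\mu_1,q)=\tau_1(q):=\min\{\kappa q-k,\ \Theta(q)\}.$$
If $L\ge2$, then $\tau(\mu^a,q)$ is the solution $\tau$ of
\begin{equation}\label{carpet}
\sum_{i=1}^mp_i^q\,t_{i,2}^{-\tau}\Big(\frac{t_{i,2}}{t_{i,1}}\Big)^{\tau_1(q)}=1 .
\end{equation}
\item[(ii)] For all admissible $\alpha$,
$$\dim_HE(\mu^a,\alpha)\le\max\Big\{\Phi(\alpha),\ \inf_{q\le0}(\alpha q-\Theta(q))\Big\}.$$
Equality holds if $\alpha=\Theta'(q\pm)$ for some $q<0$.
\end{itemize}
\end{thm}

Equation \eqref{carpet} has the form found by Feng and Wang \cite{FW} for non-overlapping carpets and $q>0$. For similitudes, Theorem \ref{mainB} has the following consequence.

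\begin{cor}\label{cor}
Let the $T_i$ be similitudes with $s_0>d$ and $m>3d$. For almost every $a$, the multifractal formalism holds at $\tau'(\mu^a,q\pm)$ for all $q<0$, and one of the following occurs.
\begin{itemize}
\item[(a)] $\tau(\mu^a,q)=\kappa q-d$ for all $q<0$.
\item[(b)] There is $q_c<0$ such that $\tau(\mu^a,q)$ equals $\kappa q-d$ on $[q_c,0]$ and $\Theta(q)$ on $(-\infty,q_c]$. The formalism fails at every point of the non-empty interval $(\kappa,\Theta'(q_c+))$.
\end{itemize}
Case {\rm(b)} occurs for almost every $a$ if $p_i<\|T_i\|^d$ for all $i$.
\end{cor}

The next example shows that for $q<0$ there is in general no formula independent of $a$.

\begin{ex}
Let $m=10$ and $p_i=1/10$. Take either $d=1$ and $T_i=1/4$, or $d=2$ and $T_i=\operatorname{diag}(1/4,1/5)$. Then
$$\tau_1(q)=\min\Big\{q-1,\ q\,\frac{\log10}{\log4}-\delta(a)\Big\},$$
where $\delta(a)\log4$ is the largest entropy of an ergodic measure on $\U$. Normalize the convex hull of $F_1$ to be $[0,1]$. If its ten images are nearly equally spaced, only $0$ and $1$ have a unique coding, so $\delta(a)=0$. If two images are $[0,1/4]$ and $[3/4,1]$ and the others are close to $[3/8,5/8]$, then $\U$ contains a full shift on two letters, so $\delta(a)\ge1/2$. Each situation occurs on an open set of parameters.
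\end{ex}

The proofs rest on a dichotomy in the $j$-th factor. There is an open set on which \emph{every} small box has at least the typical mass. The sequences that avoid this set form a subshift which is too small to produce overlaps, so it carries exactly the ergodic measures that live on $\U$.

Section \ref{S2} collects estimates which hold for all ergodic measures at once. In Section \ref{S3} we prove that certain auxiliary measures have continuous densities. Section \ref{S4} establishes the dichotomy and computes local dimensions. The theorems are proved in Section \ref{S5}, and Section \ref{S6} lists what remains open.

\section{Preliminaries}\label{S2}

\subsection{Transversality}
Multiplying $a$ by a scalar only rescales $\mu^a$. We therefore assume that $\max|a_i|\le1/4$, and we integrate in $a$ over this set. If $B$ is the closed unit ball, then $S_iB\subset B$ and the attractor lies in $\frac12B$. We write $|E|$ for Lebesgue measure, $x\wedge y$ for the longest common prefix, $\Sigma_n$ for the words of length $n$, and $t_*=\min_i\alpha_d(T_i)$. The letters $C,c$ denote positive constants. Define linear maps $\Pi(x)a=\pi^ax$ for $x\in\Sigma$, and $\Pi(I)a=S_I(0)$ for words $I$. The following lemma goes back to Falconer and Solomyak \cite{Fal88,Sol}.

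\begin{lem}\label{trans}
{\rm(i)} If $x^1,\dots,x^m$ begin with $1,\dots,m$ and $e$ is a unit vector, then $b\mapsto(\langle e,\pi^bx^i\rangle)_i$ maps $\R^{md}$ onto $\R^m$.

{\rm(ii)} If $x,y$ are words or sequences with $x_1\ne y_1$, then $\Pi(x)-\Pi(y)$ has a right inverse of norm at most $C$. Hence for Borel sets $E$,
\begin{equation}\label{tr}
|\{a:(\Pi(x)-\Pi(y))a\in E\}|\le C|E\cap B| .
\end{equation}
\end{lem}

\begin{proof}
Note that $\lambda/(1-\lambda)<1$. For (i) take $b_i=c_ie$. Then $\langle e,\pi^bx^i\rangle$ differs from $c_i$ by at most $\frac\lambda{1-\lambda}\max|c_n|$. For (ii) take $b_{x_1}=-b_{y_1}=z$ and all other $b_i=0$. Then $(\Pi(x)-\Pi(y))b$ differs from $2z$ by at most $\frac{2\lambda}{1-\lambda}|z|$.
\end{proof}

\subsection{All ergodic measures at once}
The measures on $\U^a$ depend on $a$, so we need exceptional sets that do not depend on the measure. We use the idea of \cite{BSS} in the following form.

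Let $\beta$ be a convex combination, with positive coefficients, of all Markov measures of all orders with uniform initial distribution and positive rational transition probabilities. For every ergodic $\eta$ and $\eta$-a.e.\ $x$,
\begin{equation}\label{univ}
-\tfrac1n\log\beta[x|n]\to h(\eta).
\end{equation}
The upper bound follows from the ergodic theorem and Markov approximation. The lower bound follows from the Shannon--McMillan--Breiman theorem, since $\eta\{x:\beta[x|n]>e^{\e n}\eta[x|n]\}\le e^{-\e n}$.

\begin{lem}\label{all}
Let $b_n(a,x)\ge0$ depend on $x$ only through $x|Cn$, and suppose that $\int b_n(a,x)\,da\le Cn^C$ for all $x$. Then for almost every $a$, every ergodic $\eta$ satisfies $b_n(a,x)\le e^{o(n)}$ for $\eta$-a.e.\ $x$.
\end{lem}

\begin{proof}
For almost every $a$ we have $\int b_n(a,x)\,d\beta(x)\le n^{C+2}$ for large $n$. The set where $b_n>e^{2\e n}$ and $\eta[x|Cn]\le e^{\e n}\beta[x|Cn]$ then has $\eta$-measure at most $n^{C+2}e^{-\e n}$. Apply the Borel--Cantelli lemma and \eqref{univ}.
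\end{proof}

In our applications $b_n$ involves balls or boxes around projected points, with radii at least $e^{-Cn}$. Taking its supremum over a cylinder of length $C'n$ at most doubles these radii. We do this without further mention.

The next lemma is a simultaneous form of the lower bound in \cite{JPS}.

\begin{lem}\label{dim}
For almost every $a$ and every ergodic $\eta$, every Borel set of positive $\eta\circ(\pi^a)^{-1}$-measure has Hausdorff dimension at least $\dim_{LY}\eta$.
\end{lem}

\begin{proof}
Let $r=e^{-n}$ and $Z_I=\prod_i\min\{1,r/\alpha_i(T_I)\}$, so that $Z_I\le r^s/\phi^s(T_I)$. By \eqref{tr},
$$
\int\beta\{y:|\pi^ay-\pi^ax|\le3r\}\,da\le C\sum_{v\le2n}\beta[x|v]Z_{x|v}.
$$
If $s<\dim_{LY}\eta$, then $\beta[x|v]/\phi^s(T_{x|v})$ is bounded in $v$ for $\eta$-a.e.\ $x$. Apply Lemma \ref{all} to the integrand divided by the sum. It shows that the integrand is at most $r^{s-o(1)}$. On a set $A$ of $\eta$-measure close to one, $\eta[y|2n]\le e^{\e n}\beta[y|2n]$ for all large $n$. So the image of $\eta|_A$ has lower local dimension at least $s-\e$ almost everywhere. The mass distribution principle completes the proof.
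\end{proof}

\begin{lem}\label{far}
Let $\J\subset\Sigma_N$ satisfy $\sum_{J\in\J}|\det T_J|<1$. Then for all $x$ and $0<\delta<1$,
$$
\big|\{a:\dist\big(\pi^ax,\pi^a(\J^\N\setminus[x_1])\big)\le\delta\}\big|\le C\delta^c .
$$
Consequently, for almost every $a$, every ergodic $\eta$, $\eta$-a.e.\ $x$, every $\e>0$ and all large $n$,
\begin{equation}\label{iso}
|\pi^a\sigma^vx-\pi^ay|>e^{-\e n}\quad\text{whenever }v\le n,\ y\in\J^\N,\ y_1\ne x_{v+1}.
\end{equation}
\end{lem}

\begin{proof}
Let $n$ be maximal with $t_*^{nN}\ge\delta$; we may assume $n\ge1$. The event implies that $\pi^ax\in S_J(2B)$ for some $J\in\J^n$ with $J_1\ne x_1$. By \eqref{tr} its measure is at most $C(\sum_\J|\det T_J|)^n$. For the second claim apply Lemma \ref{all} to $e^{c\e n}$ times the indicator of the failure of \eqref{iso}.
\end{proof}

\subsection{One-sided derivatives}
The following argument is adapted from \cite[Proposition 3.4]{BF}.

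\begin{lem}\label{der}
Let $X\subset\Sigma$ be a non-empty closed set with $\sigma X\subset X$. Let $G(q)$ be the minimum of $(q\ell-h)/\chi_1$ over the invariant measures on $X$. If $q<0$ and $\alpha=G'(q\pm)$, then some ergodic measure on $X$ has $\ell/\chi_1=\alpha$ and $h/\chi_1=\alpha q-G(q)$.
\end{lem}

\begin{proof}
The function $\ell$ is continuous and positive, $h$ is upper semi-continuous, and $\chi_1$ is lower semi-continuous. So the minimum is attained, $G$ is concave, and every minimizer has $\ell/\chi_1\in[G'(q+),G'(q-)]$. Let $q_n\to q$ from the appropriate side, and let minimizers $\eta_n$ converge to $\eta$. Then $\eta$ is a minimizer at $q$. Since $\chi_1(\eta_n)=(|q_n|\ell(\eta_n)+h(\eta_n))/|G(q_n)|$, semi-continuity gives $\chi_1(\eta_n)\to\chi_1(\eta)$. Hence $\ell(\eta)/\chi_1(\eta)=\alpha$. Almost all ergodic components of $\eta$ are minimizers. They have the same ratio, because $\alpha$ is an endpoint of the interval.
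\end{proof}

\section{Continuity of certain self-affine densities}\label{S3}

In this section we work in the $j$-th factor, that is, in $\R^k$, and we assume (A2). Fix positive integers $N_1,\dots,N_m$ with sum $N$. Let $\Gamma$ be the set of words containing exactly $N_i$ copies of each letter $i$. All words in $\Gamma$ have the same ratios $t_1,\dots,t_j$. Put
$$\Delta=\prod_{l\le j}t_l^{d_l},\qquad w=\frac1{\Delta\,\#\Gamma}.$$
Let $\nu$ be the uniform Bernoulli measure on $\Omega=\Gamma^\N$, and $\nu^a$ its image. Throughout this section, lengths of words and the shift refer to the alphabet $\Gamma$. Lemmas \ref{trans}(ii) and \ref{all} remain valid, with constants depending on $\Gamma$. We write $O_I$ for the orthogonal part of $T_I$.

\begin{pro}\label{cont}
If $w<1$, then $\nu^a$ has a continuous density for almost every $a$.
\end{pro}

The Sobolev criteria of \cite{PS,FF} require a dimension above $2k$, which we do not have. We start instead from an $L^2$ bound, which shows that successive approximations of the density differ appreciably only on an exponentially small set. A point can be exceptional at depth about $2n$ only if three of its preimages are exceptional at depth $n$, and these move independently with $a$. So the exponent triples while the depth doubles.

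\subsection{Convergence in $L^2$}
Let $\varphi$ be a smooth probability density supported in $B$. Put $f_n=w^n\sum_{I\in\Gamma^n}\varphi\circ S_I^{-1}$ and $g_n=f_{n+1}-f_n$.

\begin{lem}\label{L2}
We have $\int\|g_n\|_2^2\,da\le Ce^{-cn}$.
\end{lem}

\begin{proof}
Let $\omega\ge0$ be a smooth compactly supported function that equals $1$ on our parameter set. For an affine surjection $A:\R^{mk}\to\R^k$ let $\varrho(A)$ be the density at $0$ of the image of $\omega\,da$ under $A$. This is a smooth function of $A$.

Let $x,y$ have law $\nu$ and $Y,Y'$ have density $\varphi$, all independent. For $n',n''\in\{n,n+1\}$, the product $\langle f_{n'},f_{n''}\rangle$ is the density at $0$ of $S_{x|n'}Y-S_{y|n''}Y'$. Pairs with $x|n=y|n$ contribute at most $Cw^n$. A pair with $|x\wedge y|=v<n$ contributes $\Delta^{-v}\varrho(A)$ to $\int\langle f_{n'},f_{n''}\rangle\,\omega\,da$. Here $A$ is the affine function of $a$ obtained by deleting the common prefix. By Lemma \ref{trans}(ii) these maps lie in a compact set of surjections, on which $\varrho$ is Lipschitz. The four maps arising from $\|f_{n+1}-f_n\|_2^2$ are within $C\lambda^{n-v}$ of each other. Hence the integral is at most $C\sum_{v\le n}w^v\lambda^{n-v}$.
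\end{proof}

So for almost every $a$ the functions $f_n$ converge in $L^2$ to the density $f$ of $\nu^a$. Put $P=\{f>0\}$ and $f_I=w^{|I|}f\circ S_I^{-1}$. For each $n$ we have $f=\sum_{\Gamma^n}f_I$ and $P=\bigcup_{\Gamma^n}S_IP$, up to null sets.

Define a measure $\mathbb P_a$ on $\Omega^2$ by $\mathbb P_a([I]\times[J])=\langle f_I,f_J\rangle$ for $|I|=|J|$. It lives on pairs with $\pi^ax=\pi^ay$. For $I\ne J$, the computation above and Fatou's lemma give
$$\int\langle f_I,f_J\rangle\,da\le C\Delta^{-|I\wedge J|}\nu[I]\nu[J].$$
Therefore
\begin{equation}\label{ac}
\int\mathbb P_a\,da\ll\nu\times\nu\quad\text{off the diagonal.}
\end{equation}
Since $\sum_\Gamma|S_IP|=|P|/w>|P|$, the measure $\mathbb P_a$ gives positive mass to the complement of the diagonal.

\subsection{Counting codings}
The next proof passes from a large fibre to an invariant measure. This method is due to Furstenberg \cite{Fur}; see also \cite{Wu,Aus}.

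\begin{lem}\label{tree}
For almost every $a$ the following hold.
\begin{itemize}
\item[(i)] $\max_z\#\{I\in\Gamma^n:z\in S_IB\}\le w^{-n}e^{o(n)}$.
\item[(ii)] Let $J_0,J_1,J_2\in\Gamma^{n_0}$ satisfy $|\bigcap_iS_{J_i}P|>0$. Then there is $\e>0$ such that for large $n$ the following is true. If $\S\subset\Gamma^n$, $\bigcap_{I\in\S}S_IB\neq\emptyset$ and $\#\S\ge w^{-n}e^{-\e n}$, then for some word $H$ each of $HJ_0,HJ_1,HJ_2$ is a prefix of a word in $\S$.
\end{itemize}
\end{lem}

\begin{proof}
For an invariant measure $\eta$ on $\Omega$, the conditional entropies $H_\eta(x|n\mid\pi^ax)$ are subadditive in $n$. Put $\gamma(\eta)=\inf_n\frac1nH_\eta(x|n\mid\pi^ax)$. Conditional entropy of a finite-valued variable is upper semi-continuous under weak convergence of joint laws, so $\gamma$ is upper semi-continuous. It is also affine.

We first bound $\gamma$ for ergodic $\eta$, with entropy $h$. Let $Q_n$ be the product of the balls of radius $t_l^n$ in the blocks. By \eqref{tr},
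$$\int\beta\{y:\pi^ay\in\pi^ax+Q_n\}\,da\le C\sum_{v\le n}\beta[x|v]\Delta^{n-v}.$$
By Lemma \ref{all} and \eqref{univ}, the integrand is at most $e^{o(n)}\max\{\Delta^n,e^{-nh}\}$ for $\eta$-a.e.\ $x$. So at most $e^{n((h+\log\Delta)^++2\e)}$ words $J\in\Gamma^n$ satisfy both $\pi^ax\in\pi^a[J]$ and $\beta[J]\ge e^{-n(h+\e)}$. With probability tending to one, $x|n$ is one of them. Hence $\gamma(\eta)\le(h+\log\Delta)^+$.

The maximizers of $\gamma$ form a compact face of the simplex of invariant measures, and its extreme points are ergodic. It follows that, for all invariant $\eta$,
\begin{equation}\label{gam}
\gamma(\eta)\le\log(1/w),\quad\text{and equality forces }\eta=\nu.
\end{equation}

Now consider, along a sequence of $n$, sets $\S_n\subset\Gamma^n$ with $\#\S_n\ge w^{-n}e^{-o(n)}$, and points $z_n\in\bigcap_{\S_n}S_IB$. Let $X$ be uniform on $\S_n$, extended to an infinite sequence in a fixed way. Let $v$ be independent and uniform on $\{0,\dots,n-1\}$. Put $Z=S_{X|v}^{-1}z_n$. Let $\mathcal D$ be the set of $J\in\Gamma^{n_0}$ such that $(X|v)J$ is a prefix of a word in $\S_n$.

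We have $|Z-\pi^a\sigma^vX|\le2\lambda^{n-v}$. So along a subsequence $(\sigma^vX,Z,\mathcal D)$ converges in law to a triple $(x,\pi^ax,\mathcal D)$, in which $x$ has an invariant law $\eta$ and $x|n_0\in\mathcal D$. The pair $(Z,\mathcal D)$ is a function of $X|v$. The chain rule and concavity therefore give, for each fixed $s\in\N$,
$$\frac1n\log\#\S_n\le\frac1sH\big((\sigma^vX)|s\mid Z,\mathcal D\big)+o(1).$$
By semi-continuity, along the subsequence,
$$\log(1/w)\le\limsup\frac1n\log\#\S_n\le\frac1sH(x|s\mid\pi^ax,\mathcal D).$$
Thus the upper limit is at most $\gamma(\eta)$. By \eqref{gam} this proves (i), and it shows that $\eta=\nu$.

Since $\nu$ is Bernoulli, $H(x|n_0\mid\pi^ax)=n_0\gamma(\nu)\le n_0\log(1/w)$. Taking $s=n_0$ above, we see that $x|n_0$ and $\mathcal D$ are conditionally independent given $\pi^ax$. Given $\pi^ax=z$, the word $J$ has probability $f_J(z)/f(z)$. So almost surely $\mathcal D$ contains every $J$ with $\pi^ax\in S_JP$. In particular $\mathcal D\supset\{J_0,J_1,J_2\}$ with positive probability. The same is then true before passing to the limit. Hence (ii) cannot fail along any sequence.
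\end{proof}

\subsection{Three independent codings}

\begin{lem}\label{three}
For almost every $a$ there are words $J_0,J_1,J_2$ of equal length such that $|\bigcap_iS_{J_i}P|>0$ and
$$\big(\Pi(y^1)-\Pi(y^0),\ \Pi(y^2)-\Pi(y^0)\big):\R^{mk}\to\R^{2k}$$
is onto for all $y^i\in[J_i]$.
\end{lem}

\begin{proof}
Call $(x,y)\in\Omega^2$ \emph{recurrent} if for every $(\bar x,\bar y)$ there is a sequence $n\to\infty$ along which
$$(\sigma^nx,\sigma^ny)\to(\bar x,\bar y),\qquad O_{x|n}\to\mathrm{id},\qquad O_{y|n}\to\mathrm{id}.$$
The closure of $\{(O_I,O_J):|I|=|J|\}$ is a compact group. So each of its elements is brought close to the identity by one of finitely many such pairs. By the conditional Borel--Cantelli lemma, $\nu\times\nu$-almost every pair is recurrent. Let $\mathcal R$ be the support of $\mathbb P_a$ with the diagonal removed. By \eqref{ac}, recurrent pairs are dense in $\mathcal R$ for almost every $a$.

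The \emph{form} of a pair $(x,y)$ is the map $\Pi(x)-\Pi(y)$. It is a direct sum of maps $\R^{md_l}\to\R^{d_l}$. Fix a pair in $\mathcal R$. Its form is onto; let $K=\bigoplus K_l$ be its kernel. We claim that the form of some other pair in $\mathcal R$ maps $K$ onto $\R^k$. Suppose that this is false.

\emph{Step 1: a quadratic estimate.} Choose a recurrent pair $(x,y)\in\mathcal R$ whose form $W=\bigoplus W_l$ has maximal rank on $K$. For some $l$ there is a unit vector $e\in\R^{d_l}$ orthogonal to $W_lK_l$. The space $K'=K_l\cap\ker W_l$ has codimension at most $2d_l-1$ in $\R^{md_l}$. Fix $b\in K'$ and put $g(x')=\langle e,\Pi^{(l)}(x')b\rangle$, where $\Pi^{(l)}$ is the $l$-th block of $\Pi$.

Let $W'$ be the form of a pair in $\mathcal R\cap([x|n]\times[y|n])$, with $n$ large. Then $\|W'_l-W_l\|\le Ct_l^n$. By maximality and lower semi-continuity of rank, $W_l'$ and $W_l$ have the same rank on $K_l$. So there is $b'\in K_l\cap\ker W'_l$ with $|b-b'|\le Ct_l^n$. Since $\langle e,(W'_l-W_l)b'\rangle=0$, we get
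\begin{equation}\label{quad}
|\langle e,(W'_l-W_l)b\rangle|\le Ct_l^{2n}.
\end{equation}

\emph{Step 2: a functional equation.} For words $I,J$ of equal length let
$$\O(I,J)=\Big\{u\in\R^k:\int f_I(z)f_J(z-u)\,dz>0\Big\}.$$
This is a non-empty open set, because $f\in L^2$. It is the union of the corresponding sets for the one-step extensions of $I$ and $J$.

Suppose that $u\in\O(I,J)\cap\O(I',J')$. Write $u=\pi^a\bar x-\pi^a\bar y$ with $\bar x\in[I]$ and $\bar y\in[J]$, and let $n\to\infty$ as in the definition of recurrence. The map $S_{y|n}^{-1}S_{x|n}$ is an isometry that sends $\pi^a\sigma^nx$ to $\pi^a\sigma^ny$. So it converges to $z\mapsto z-u$. Hence $\langle f_{(x|n)I'},f_{(y|n)J'}\rangle>0$ for large $n$, and $\mathcal R$ meets $[(x|n)I']\times[(y|n)J']$. Divide \eqref{quad} by $t_l^n$ and pass to the limit. We obtain
$$g(\bar x)-g(\bar y)=g(\bar x')-g(\bar y')\quad\text{for some }\bar x'\in[I'],\ \bar y'\in[J'].$$
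It follows that there is a continuous function $\psi$ on $\O(\emptyset,\emptyset)$ with
\begin{equation}\label{psi}
|\psi(u)-g(x')+g(y')|\le C\lambda^n\quad\text{whenever }u\in\O(x'|n,y'|n).
\end{equation}

If $u,u'$ are small, then $P\cap(P+u)\cap(P+u+u')$ has positive measure. So for every $n$ there are $I,J,J'\in\Gamma^n$ with $u\in\O(I,J)$, $u'\in\O(J,J')$ and $u+u'\in\O(I,J')$. By \eqref{psi}, $\psi(u+u')=\psi(u)+\psi(u')$. Thus $\psi$ is linear on a ball around $0$, and this ball does not depend on $b$. The set $\O(x'|n,y'|n)$ shrinks to $\pi^ax'-\pi^ay'$. Therefore
$$g(x')-g(y')=\psi(\pi^ax'-\pi^ay')$$
whenever the argument is small.

\emph{Step 3: counting dimensions.} Take $x^1,\dots,x^m\in\Omega$ whose first letters are $1,\dots,m$, and a long word $I$. Apply the last identity to the sequences $Ix^i$. It shows that for all $b\in K'$ the vector
$$\big(\langle e,O_{I,l}\Pi^{(l)}(x^i)b\rangle\big)_{i=1}^m$$
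lies in the span of $(1,\dots,1)$ and the $k$ coordinate vectors of $(\pi^ax^i)_i$. By Lemma \ref{trans}(i), this vector ranges over $\R^m$ as $b$ ranges over $\R^{md_l}$. Hence $m\le(2d_l-1)+(k+1)$. This contradicts (A2) and proves the claim.

\emph{Step 4: a common point.} We now have two pairs in $\mathcal R$ whose forms are jointly onto $\R^{2k}$. This property persists on small rectangles $[I_1]\times[I_1']$ and $[I_2]\times[I_2']$ around them. The sets $A_i=\{x\in[I_i]:\pi^ax\in S_{I_i'}P\}$ have positive $\nu$-measure. So $\nu$-a.e.\ $x$ satisfies $\sigma^{v_i}x\in A_i$ for some $v_1,v_2$. Let $J_0$ be a long prefix of $x$. For $i=1,2$ let $J_i$ be an extension of $(x|v_i)I_i'$, of the same length as $J_0$, with $\pi^ax\in S_{J_i}P$. Some triple arises from a set of $x$ of positive measure, and this triple has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{cont}}
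Let $\mathcal H(c)$ be the following statement: for almost every $a$ there is $\e>0$ such that $|\{|g_n|>e^{-\e n}\}|\le e^{-cn}$ for all large $n$. By Lemma \ref{L2} it holds for some $c>0$. We show that $\mathcal H(c)$ implies $\mathcal H(4c/3)$.

By Egorov's theorem it suffices to consider a set $E$ of parameters on which the words of Lemma \ref{three} are fixed and all constants and rates in $\mathcal H(c)$ and Lemma \ref{tree} are uniform. Fix a small $\delta>0$. Write a given large integer as $n'=n_1+n_2+n$, where $n_1=\delta n+O(1)$ and $n_2=(1+\delta)n+O(1)$.

Partition the parameter space $\bigoplus\R^{md_l}$ into cells $\C$, each a product of cubes of sides $t_l^{n_2}$. We have $g_n=w^n\sum_{\Gamma^n}g_0\circ S_I^{-1}$. As $a$ varies in a cell, $S_I^{-1}z$ moves by at most $C\lambda^{\delta n}$. By Lemma \ref{tree}(i), $g_n$ changes by at most $\lambda^{\delta n/2}$ between two points of $E\cap\C$. After decreasing $\e$, we thus obtain for each cell a set $B_\C\subset B$ such that
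$$|B_\C|\le e^{-cn},\qquad |g_n|\le2e^{-\e n}\ \text{ off }B_\C\ \text{ for all }a\in E\cap\C .$$
Also $|g_n|\le e^{o(n)}$ everywhere. For $I\in\Gamma^{n_1}$ and $a\in E\cap\C$ put
$$G_I(a,z)=w^{n_2}\,\#\{I'\in\Gamma^{n_2}:z\in S_{II'}B_\C\}.$$

Let $\e'>0$ be very small, and suppose that $|g_{n'}(z)|>e^{-\e'n}$. Since $g_{n'}=w^{n_1+n_2}\sum_{I,I'}g_n\circ S_{II'}^{-1}$, Lemma \ref{tree}(i) gives $w^{n_1}\sum_IG_I\ge e^{-2\e'n}$. By the same lemma, each $G_I$ is at most $e^{o(n)}$, and at most $w^{-n_1}e^{o(n)}$ of them are non-zero. So at least $w^{-n_1}e^{-3\e'n}$ words satisfy $G_I\ge e^{-3\e'n}$. By Lemma \ref{tree}(ii) there are $I_0,I_1,I_2\in\Gamma^{n_1}$, beginning with $HJ_0,HJ_1,HJ_2$ for some $H$, such that
\begin{equation}\label{big}
G_{I_0}G_{I_1}G_{I_2}\ge e^{-9\e'n}.
\end{equation}

We estimate the integral of this product for a fixed triple. Fix $I_0',I_1',I_2'\in\Gamma^{n_2}$ and write $I_iI_i'=HK_i$. The substitution $z=S_H(z')$ has Jacobian at most one. It turns the conditions $z\in S_{I_iI_i'}B_\C$ into
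$$z'-\Pi(K_i)a\in T_{K_i}B_\C\qquad(i=0,1,2).$$
Each set on the right has measure at most $\Delta^{n_2}e^{-cn}$ and lies in the box with radii $t_l^{n_2}$.

The left sides define a linear map of $(a,z')$ which respects the blocks. By Lemma \ref{three} and compactness, it is onto with a uniformly bounded right inverse when $n$ is large. Its kernel has dimension $(m-2)d_l$ in the $l$-th block. So within one cell the conditions define a set of measure at most
$$C\Delta^{(m-2)n_2}(\Delta^{n_2}e^{-cn})^3.$$
They also force the $l$-th component of $a$ to be within $Ct_l^{n_2}$ of a subspace of dimension $(m-2)d_l$. Hence at most $C\Delta^{-(m-2)n_2}$ cells contribute. Summing over the cells and over the $I_i'$ gives
$$\int_E\int G_{I_0}G_{I_1}G_{I_2}\,dz\,da\le Ce^{-3cn}.$$
By \eqref{big} and Markov's inequality,
$$\int_E|\{|g_{n'}|>e^{-\e'n}\}|\,da\le C(\#\Gamma)^{3n_1}e^{9\e'n-3cn}\le e^{-7cn'/5},$$
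provided $\delta$ and then $\e'$ are small, since $n'=(2+2\delta)n+O(1)$. The Borel--Cantelli lemma now yields $\mathcal H(4c/3)$.

Thus $\mathcal H(c)$ holds for all $c$, and we may take $\e\le1$. The function $g_n$ is $e^{Cn}$-Lipschitz. If $|g_n(z)|>2e^{-\e n}$ at some point, then $|g_n|>e^{-\e n}$ on a ball of radius $e^{-(C+1)n}$. For $c>k(C+1)$ this is impossible when $n$ is large. Hence $\sum\|g_n\|_\infty<\infty$, and $f$ is continuous. \qed

\section{Covered points and points with a unique coding}\label{S4}

We return to the alphabet $\{1,\dots,m\}$ and assume (A1)--(A3). The parameter $a$ lies outside the countably many null sets that arise from the preceding results, applied to the factors, and from the applications of Lemma \ref{all} below. For $z\in\R^k$ and $\rho=(\rho_1,\dots,\rho_j)$, let $Q(z,\rho)$ be the product of the closed balls of radius $\rho_l$ around the components of $z$. Put $\Delta_I=\prod_{l\le j}t_{I,l}^{d_l}$.

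\begin{lem}\label{cover}
For each $\e>0$ there is a non-empty open set $U\subset F_j$ with the following properties. It satisfies $S_iU\subset U$ for all $i$, and each of its points has more than one coding. For each compact $U^*\subset U$ there is $c>0$ such that
$$\mu_j(Q(z,\rho))\ge c\,(\min_l\rho_l)^\e\prod_{l\le j}\rho_l^{\kappa_l}\qquad(z\in U^*,\ 0<\rho_l\le1).$$
\end{lem}

\begin{proof}
The Bernoulli measure with weights $p_i^\theta t_{i,1}^{-\Lambda(\theta)}$ has $h\ge\chi$ and $\ell-h=(\kappa_1-d_1)\chi_1$. Moving the weights slightly towards the vector proportional to $(\Delta_i)$ makes the first inequality strict. By Stirling's formula we can therefore choose $\Gamma$ as in Section \ref{S3} with $w<1$ and $p_\Gamma\#\Gamma\ge t_1^{\kappa_1-d_1+\e}$. Here $p_\Gamma$ is the common value of $p_I$ on $\Gamma$. Let $f$ be the continuous density of $\nu^a$, and put $U=\bigcup_IS_I\{f>0\}$, the union being over all finite words.

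If $f(z)>0$, the identity $f(z)=w^n\sum_{\Gamma^n}f(S_I^{-1}z)$ has an unbounded number of positive terms. So $z$ has infinitely many codings.

Let $n$ be minimal with $t_1^n\le\frac12\min\rho_l$. Every piece $S_IF_j$, $I\in\Gamma^n$, that meets $Q(z,\rho/2)$ lies in $Q(z,\rho)$. Hence, uniformly on compact subsets of $\{f>0\}$,
$$\mu_j(Q(z,\rho))\ge(p_\Gamma\#\Gamma)^n\nu^a(Q(z,\rho/2))\ge c(\min\rho_l)^{\kappa_1-d_1+\e}\prod\rho_l^{d_l}.$$
This is the required bound, because $\kappa_l=d_l$ unless $j=1$. It extends to $U$ by the inequality $\mu_j(Q(S_Iz,\rho))\ge p_I\mu_j(Q(z,\rho))$.
\end{proof}

Given such a set $U$, let $X=\{x:\pi_jx\notin U\}$. This is a closed set with $\sigma X\subset X$. It is neither empty nor all of $\Sigma$. Let $\J_N$ be the set of prefixes of length $N$ of its elements. The set
$$U^*_N=\bigcup_{J\in\Sigma_N\setminus\J_N}S_JF_j$$
is a compact subset of $U$.

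Call $x$ \emph{$l$-isolated} if, for every $\e'>0$ and all large $n$, we have $|\pi_l\sigma^vx-\pi_ly|>e^{-\e'n}$ whenever $v\le n$ and $y_1\ne x_{v+1}$. For such $x$ and $n$,
\begin{equation}\label{sep}
|\pi^ax-\pi^ay|>e^{-\e'n}\,t_{x|v,l}\qquad\text{if }|x\wedge y|=v\le n .
\end{equation}
If $j<L$, then by (A1) and Lemma \ref{far}, almost every $x$ is $(j+1)$-isolated for every ergodic measure.

\begin{pro}\label{dich}
An ergodic measure $\eta$ satisfies $\eta(X)=1$ if and only if $\eta(\U)=1$. In that case $h(\eta)<\chi(\eta)$, and $\eta$-a.e.\ $x$ is $j$-isolated.
\end{pro}

\begin{proof}
By Lemma \ref{cover}, $\U\subset X$. Suppose conversely that $\eta(X)=1$.

We first prove that $h(\eta)<\chi(\eta)$ by a mean porosity argument (compare \cite{KR}). Let $U_l$ be the projection of $U$ to the $l$-th factor, with $U_0$ a point. Let $l\ge1$ be minimal such that $\pi_lx\notin U_l$ almost surely. For some $\delta\in(0,1)$, the following set $G$ has positive measure: the set of $x$ for which $U_l$ contains a closed ball of radius $2\delta$ centred on the fibre over $\pi_{l-1}x$. By the ergodic theorem there is a set $A$ of positive measure, with $\pi_lA\cap U_l=\emptyset$, whose points visit $G$ at least $cn$ times before time $n$, for all $n\ge n_0$.

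Let $Z\subset\R^{d_l}$ be the intersection of a fibre with the closed $\frac12\delta t_*^n$-neighbourhood of $\pi_lA$. Take $\zeta\in Z$, and $x\in A$ whose projection is within this distance of $\zeta$ (or arbitrarily close to it). Suppose that $\sigma^vx\in G$ with $v<n$, and put $t=t_{x|v,l}$. Apply $S_{x|v}$ to the ball provided by $G$. Since $t$ is the smallest singular value of $T_{x|v}$ in this factor, we find a ball in the fibre of radius $\delta t$ which misses $Z$ and is centred within $3t$ of $\zeta$. The scales $t$ decrease geometrically with $v$. Consequently
$$\int_{|\zeta'|\le6}\frac{\dist(\zeta',Z)}{|\zeta'-\zeta|^{d_l+1}}\,d\zeta'\ge c'n\qquad(\zeta\in Z).$$
Integrate over $\zeta\in Z$, and let $M$ be the Hardy--Littlewood maximal operator. Using the weak type $(1,1)$ inequality in the second step, we get
$$c'n|Z|\le C\int_{|\zeta'|\le6}M\mathbf 1_Z\le C|Z|\log(C/|Z|).$$
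Thus $|Z|\le Ce^{-c''n}$. By Fubini's theorem, $\pi_lA$ has box dimension less than $d_1+\dots+d_l$. Lemma \ref{dim} in the $l$-th factor gives $h(\eta)<\sum_{i\le l}d_i\chi_i(\eta)\le\chi(\eta)$.

Entropy is upper semi-continuous, so the maximum $-c_0$ of $h-\chi$ over the invariant measures on $X$ is negative. By the variational principle,
\begin{equation}\label{sub}
\sum_{J\in\J_N}\Delta_J\le e^{-c_0N/2}\qquad\text{for large }N.
\end{equation}
Fix such an $N$. Then \eqref{iso} holds in the $j$-th factor with $\J=\J_N$.

If the $(n+1)$-th block of length $N$ of $y$ is not in $\J_N$, then $U$ contains a ball of radius $ct_*^{nN}$ around $\pi_jy$. So if $\pi_jy$ is within a small distance $\delta'$ of $\pi_jX$, the first $c\log(1/\delta')$ blocks of $y$ are in $\J_N$. Then $\pi_jy$ is within $C\delta'^c$ of $\pi_j(\J_N^\N\cap[y_1])$. With \eqref{iso} this shows that $\eta$-a.e.\ $x$ is $j$-isolated. Such an $x$ belongs to $\U$.
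\end{proof}

In particular $c_0$ does not depend on $\e$. Also $\Theta$ is the function $G$ of Lemma \ref{der} for $X$. Since $\sigma\U\subset\U$, every ergodic measure gives $\U$ mass $0$ or $1$. A fully supported one gives it mass $0$.

For a word $I$ and $r>0$ put $\rho_l(I,r)=\min\{1,r/t_{I,l}\}$ for $l\le j$. If $j=L$, or if $t_{I,j+1}\le r$, then for every $x$
\begin{equation}\label{low}
\mu^a\big(B_{Lr}(\pi^a(Ix))\big)\ge p_I\,\mu_j\big(Q(\pi_jx,\rho(I,r))\big).
\end{equation}

\begin{pro}\label{loc}
Let $\eta$ be ergodic.
\begin{itemize}
\item[(i)] If $\eta(\U)=0$ and $\ell(\eta)\ge\sum_{l\le j}\kappa_l\chi_l(\eta)$, then $d(\mu^a,\pi^ax)=\alpha(\eta)$ for $\eta$-a.e.\ $x$.
\item[(ii)] If $j=1$ and $\eta(\U)=1$, then $d(\mu^a,\pi^ax)=\ell(\eta)/\chi_1(\eta)$ for $\eta$-a.e.\ $x$.
\end{itemize}
The inequality in {\rm(i)} holds whenever $h(\eta)\ge\chi(\eta)$.
\end{pro}

\begin{proof}
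The last assertion follows from $h\le\theta\ell-\Lambda(\theta)\chi_1$ and the definition of $\kappa_l$. For (ii), the ball of radius $t_{x|n,1}$ around $\pi^ax$ contains $\pi^a[x|n]$. By \eqref{sep}, the ball of radius $e^{-\e'n}t_{x|n,1}$ receives mass only from $[x|n]$.

For (i), let $r=e^{-n}$. Put $v_0=n/\chi_{j+1}(\eta)$ if $j<L$, and $v_0=0$ if $j=L$. Since $\eta(X)=0$, almost every $x$ has a time $v=v_0+o(n)$ with $\pi_j\sigma^vx\in U_N^*$, and with $t_{x|v,j+1}\le r$ if $j<L$. By \eqref{low} and Lemma \ref{cover},
$$\mu^a(B_{Lr}(\pi^ax))\ge r^{\alpha(\eta)+\e+o(1)}.$$

For the opposite bound put $M(x,\rho)=\mu\{y:y_1\ne x_1,\ \pi_jy\in Q(\pi_jx,\rho)\}$. We claim that
\begin{equation}\label{frac}
\int M(x,\rho)^\theta\,da\le C\prod_{l\le j}\rho_l^{\theta\kappa_l}.
\end{equation}
For $\theta=1$ this is \eqref{tr}. For $\theta<1$ we have $j=1$. Bound $M$ by the sum of $p_J$ over the minimal non-empty words $J$ with $t_{J,1}\le\rho_1$ and $J_1\ne x_1$ whose pieces meet the ball. Subadditivity of the $\theta$-th power and \eqref{tr} bound the integral by $C\rho_1^{d_1}\sum_Jp_J^\theta\le C\rho_1^{d_1+\Lambda(\theta)}$. Since $d_1+\Lambda(\theta)=\theta\kappa_1$, this gives \eqref{frac}.

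By \eqref{frac} and Lemma \ref{all}, the sequences $y$ with $|x\wedge y|=v\le Cn$ contribute at most
$$e^{o(n)}p_{x|v}\prod_{l\le j}\rho_l(x|v,r)^{\kappa_l}=\exp\Big(-v\ell(\eta)-\sum_{l\le j}\kappa_l\big(n-v\chi_l(\eta)\big)^++o(n)\Big)$$
to $\mu^a(B_r(\pi^ax))$. Those with $|x\wedge y|>Cn$ are negligible if $C$ is large. If $j<L$, then by \eqref{sep} only $v\ge v_0-o(n)$ contribute at all. By the hypothesis on $\ell(\eta)$, the main term of the exponent is non-increasing in $v$. At $v=v_0$ it equals $-n\alpha(\eta)$.
\end{proof}

\section{The proofs of the theorems}\label{S5}

\subsection{Proof of Theorem \ref{thin}}
Let $q<0$ and $s<D(q)$. By the sub-additive variational principle \cite{CFH}, the pressure of $\log(p_I^q\|T_I\|^{-s})$ is $\max(h-q\ell+s\chi_1)<0$. So $\sum_Ip_I^q\|T_I\|^{-s}<\infty$. Each ball of a packing of radius $r$ contains a piece $\pi^a[I]$ with $cr\le\|T_I\|\le r$. Hence $\tau(\mu^a,q)\ge D(q)$.

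Fix $s\in(s_0,1)$. At most $C\delta^{-s}$ minimal words have $\|T_J\|\le\delta$. So by \eqref{tr}, for each $x$ and each unit vector $e$, the set of $a$ such that $|\langle e,\pi^ax-\pi^ay\rangle|\le\delta$ for some $y$ with $y_1\ne x_1$ has measure at most $C\delta^{1-s}$. Apply this to $\sigma^vx$, with $e$ a direction in which $T_{x|v}$ attains its norm, and use Lemma \ref{all}. We find that for every ergodic $\eta$, almost every $x$ and all large $n$,
$$|\pi^ax-\pi^ay|>e^{-\e n}\|T_{x|n}\|\qquad\text{for all }y\notin[x|n].$$
Hence $d(\mu^a,\pi^ax)=\ell(\eta)/\chi_1(\eta)$ almost everywhere.

Since $s_0<1$, we have $\dim_{LY}\eta=h(\eta)/\chi_1(\eta)$. Lemmas \ref{der} and \ref{dim} give $\dim_HE(\mu^a,\alpha)\ge\alpha q-D(q)$ for $\alpha=D'(q\pm)$. The theorem now follows from \eqref{mf}. \qed

\subsection{Level sets}
From now on we are in the setting of Section \ref{S4}. Here we prove Theorems \ref{mainA}(ii) and \ref{mainB}(ii).

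Suppose that $j<L$. Let $\eta_q$ be the Bernoulli measure whose weights are the terms of the sum in \eqref{D}. For every Bernoulli measure $\eta$,
\begin{equation}\label{leg}
\dim_{LY}\eta\le k+\frac{h(\eta)-\chi(\eta)}{\chi_{j+1}(\eta)}\le q\alpha(\eta)-D(q).
\end{equation}
The first inequality is an equality when the middle term is at least $k$. The second is an equality for $\eta=\eta_q$. It follows that $\alpha(\eta_q)=D'(q)$, and that $\Phi(D'(q))=qD'(q)-D(q)$ whenever $q\le0$ and this number is at least $k$. Also $\eta_0$ has the maximal Lyapunov dimension $s_0>k$, so $D'(0)\ge\kappa$ by Proposition \ref{loc}.

\emph{Lower bounds.} Let $\alpha$ be admissible with $D'(0)<\alpha<\alpha_{\max}$. Take a Bernoulli measure that attains $\Phi(\alpha)$. Mix its weights slightly with a positive vector for which $\alpha(\cdot)>\alpha$, and then move along the segment towards $\eta_0$. By concavity of entropy, we reach a fully supported Bernoulli measure $\eta$ with $\alpha(\eta)=\alpha$ and with $\dim_{LY}\eta$ as close to $\Phi(\alpha)$ as we wish. Proposition \ref{loc}(i) and Lemma \ref{dim} give $\dim_HE(\mu^a,\alpha)\ge\Phi(\alpha)$.

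For $\alpha=D'(q)$ with $q\le0$ and $\alpha q-D(q)\ge k$, use $\eta_q$ directly; this includes $q=0$. If $j=L$, the weights proportional to $\Delta_i$ give $\dim_HE(\mu^a,\kappa)=d$. Finally, if $j=1$, then Lemma \ref{der}, Proposition \ref{loc}(ii) and Lemma \ref{dim} give
\begin{equation}\label{Th}
\dim_HE(\mu^a,\alpha)\ge\alpha q-\Theta(q)\qquad(\alpha=\Theta'(q\pm),\ q<0).
\end{equation}

\emph{Upper bounds.} Fix $\e$ and a large $N$, and let $\pi^ax\in E(\mu^a,\alpha)$. There are two cases.

In the first case, $\pi_j\sigma^vx\in U_N^*$ for infinitely many $v$. If $j=L$, then \eqref{low} gives $\alpha\le\kappa+\e$, so this case is void for $\alpha>\kappa$ and small $\e$. If $j<L$, apply \eqref{low} with $I=x|v$ and $r=t_{I,j+1}$. It shows that $\alpha(\eta_I)\ge\alpha-2\e$ for infinitely many prefixes $I$, where $\eta_I$ is the Bernoulli measure given by the letter frequencies of $I$.

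There are polynomially many frequency vectors for words of length $v$, and each is shared by at most $e^{vh(\eta_I)}$ words. So the sum of $\phi^s(T_I)$ over all such $I$ converges for $s>\Phi(\alpha-2\e)$. By Falconer's covering argument \cite{Fal88}, these points form a set of dimension at most $\Phi(\alpha-2\e)$. This bound tends to $\Phi(\alpha)$ as $\e\to0$.

In the second case, some shift of $x$ lies in $\J_N^\N$. For $0\le s\le k$ and $J\in\Sigma_N$ we have $\phi^s(T_J)\le\Delta_Jt_*^{-N(k-s)}$. So by \eqref{sub} these points form a set of dimension at most some $k_0<k$, which depends only on $c_0$ and the matrices. This proves Theorem \ref{mainA}(ii).

If $j=1$, we can improve the bound in the second case. Let $q\le0$ and $s<\Theta(q)$. By the variational principle on $X$, for large $N$,
\begin{equation}\label{press}
\sum_{J\in\J_N}p_J^q\,t_{J,1}^{-s}<1 .
\end{equation}
All long prefixes $I$ of $x$ satisfy $p_I\le t_{I,1}^{\alpha-\e}$, and therefore $t_{I,1}^{(\alpha-\e)q-s}\le p_I^qt_{I,1}^{-s}$. By \eqref{press} these points form a set of dimension at most $(\alpha-\e)q-s$; in particular there are none if this number is negative. Together with the lower bounds, this proves Theorem \ref{mainB}(ii).

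\subsection{Lower bounds for the $L^q$-spectrum}
Let $q\le0$. Let $W(\rho)$ be the supremum of $\sum_z\mu_j(Q(z,\rho))^q$ over finite sets of points $z\in F_j$, none of which lies in the box around another.

Take a packing by balls of radius $Lr$. To each centre assign a coding and its shortest prefix $I$ with $t_{I,j+1}\le r$; if $j=L$, let $I$ be empty. By \eqref{low}, the sum over the packing is at most
$$\sum_Ip_I^q\,W(\rho(I,r)).$$
Here $r\le\rho_l(I,r)\le r^{c_1}$ for small $r$, where $c_1>0$ depends only on the matrices. Suppose that in this range
\begin{equation}\label{W}
W(\rho)\le Cr^{\e q}\prod_{l\le j}\rho_l^{s_l}.
\end{equation}
Then $\tau(\mu^a,q)\ge\tau+\e q$. Here $\tau=\sum s_l$ if $j=L$, and otherwise $\tau$ solves
$$\sum_ip_i^q\,t_{i,j+1}^{-\tau}\prod_{l\le j}(t_{i,j+1}/t_{i,l})^{s_l}=1 .$$
Indeed, the products of these weights along the words $I$ add up to one, and $t_{I,j+1}$ is comparable to $r$.

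To prove \eqref{W}, assign to each $z=\pi_jx$ the longest prefix $H$ of $x$ that is a concatenation of words from $\J_N$ and satisfies $t_{H,l}\ge\rho_l$ for all $l\le j$. At most $C\prod(t_{H,l}/\rho_l)^{d_l}$ of the points share the same $H$. If the next block of $x$ is not in $\J_N$, then Lemma \ref{cover} gives
\begin{equation}\label{mass}
\mu_j(Q(z,\rho))\ge c\,r^\e p_H\prod_{l\le j}(\rho_l/t_{H,l})^{\kappa_l}.
\end{equation}
The points satisfying \eqref{mass} contribute at most
\begin{equation}\label{sum}
Cr^{\e q}\sum_Hp_H^q\prod_{l\le j}(\rho_l/t_{H,l})^{q\kappa_l-d_l}.
\end{equation}
For each remaining point, $t_{H,l}\le C\rho_l$ for some $l$.

Suppose that $j=1$. Then the remaining points have mass at least $cp_H$, so they also satisfy \eqref{mass}. Let $s<\Theta(q)$ and $s_1=\min\{s,\kappa q-k\}$. Since $\rho_1\le t_{H,1}\le1$, the sum in \eqref{sum} is at most $\rho_1^{s_1}\sum_Hp_H^qt_{H,1}^{-s}$. This series converges by \eqref{press}. So \eqref{W} holds. Letting $s\to\Theta(q)$ and $\e\to0$, we obtain the lower bounds in Theorem \ref{mainB}(i).

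Now let $j$ be arbitrary and $|q|$ small. By \eqref{sub}, the series $\sum_Hp_H^q\prod t_{H,l}^{d_l-q\kappa_l}$ converges. So \eqref{sum} satisfies \eqref{W} with $s_l=q\kappa_l-d_l$. For the remaining points, $|H|\ge c_2\log(1/r)$. By \eqref{sub} there are at most $Cr^{c_0c_2/2}\prod\rho_l^{-d_l}$ of them, and each has mass at least $r^{c_3}$. The constants $c_0,c_2,c_3$ do not depend on $\e$ or $N$. So these points also satisfy \eqref{W} if $|q|\le c_0c_2/(2c_3)$. Hence $\tau(\mu^a,q)\ge D(q)$ on an interval $[q_0,0]$.

\subsection{Upper bounds for the $L^q$-spectrum}
For $q$ near $0$ we have $qD'(q)-D(q)\ge k$. So Theorem \ref{mainA}(ii) and \eqref{mf} give $\tau(\mu^a,q)\le D(q)$, with equality in \eqref{mf} at $D'(q)$. This completes the proof of Theorem \ref{mainA}.

Let $j=1$ and $q<0$. Apply Proposition \ref{loc} and Lemma \ref{der} to the first factor, which satisfies our assumptions and has the same $\kappa$ and $\Theta$. Whichever term attains the minimum in $\tau_1(q)$, we obtain an ergodic $\eta'$ and a number $\alpha'$ such that
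$$d(\mu_1,\pi_1x)=\alpha'\ \text{ for $\eta'$-a.e.\ }x,\qquad \alpha'q-s'=\tau_1(q).$$
Here $s'$ is the Lyapunov dimension of $\eta'$ in the first factor. By Lemma \ref{dim} and \eqref{mf}, $\tau(\mu_1,q)\le\tau_1(q)$.

It remains to treat $L\ge2$. Let $\eta$ be a Bernoulli measure with positive rational weights, and write $h,\ell,\chi_l$ for its characteristics. For $I\in\Sigma_n$ call $(I,x)$ \emph{good} if $|\pi_2\sigma^v(Ix)-\pi_2y|>e^{-\e n}$ whenever $v<n$ and $y_1\ne I_{v+1}$. By (A1) and Lemma \ref{far}, Lemma \ref{all} applies to
$$b_n(a,x)=e^{c\e n}\,\eta\{I\in\Sigma_n:(I,x)\text{ is not good}\}.$$
Hence there is a set $A$ with $\eta'(A)>0$ on which, uniformly for large $n$ and small $\rho$, the following two properties hold. First, $\mu_1(B_\rho(\pi_1x))\le\rho^{\alpha'-\e}$. Second, at least $e^{n(h-2\e)}$ words $I\in\Sigma_n$ satisfy
$$(I,x)\text{ is good},\qquad p_I\le e^{-n(\ell-\e)},\qquad t_{I,l}\ge e^{-n(\chi_l+\e)}\quad(l=1,2).$$

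Put $r=e^{-n(\chi_2+3\e)}$ and $\rho=re^{n(\chi_1+\e)}$. By Lemma \ref{dim}, $A$ contains at least $\rho^{-s'+\e}$ points whose images under $\pi_1$ are $3\rho$-separated. Consider the balls $B_r(\pi^a(Ix))$, where $x$ is one of these points and $I$ is one of its words.

If $y\notin[I]$, then $|\pi^a(Ix)-\pi^ay|\ge t_{I,2}e^{-\e n}>2r$. So the balls are disjoint, and each has mass at most $p_I\mu_1(B_\rho(\pi_1x))$. The sum of the $q$-th powers of the masses is therefore at least $e^{n(h-q\ell-C\e)}\rho^{\tau_1(q)}$. Letting $\e\to0$ gives
$$\tau(\mu^a,q)\le\frac{q\ell-h+\tau_1(q)(\chi_2-\chi_1)}{\chi_2}.$$
The infimum of the right side over $\eta$ is the solution of \eqref{carpet}. This completes the proof of Theorem \ref{mainB}. \qed

\subsection{Proof of Corollary \ref{cor}}
Here $j=L=1$ and $k=d$. The function $\Theta(q)-(\kappa q-d)$ is concave, and it is positive at $0$ by Proposition \ref{dich}. This gives the two alternatives. The formalism at $\tau'(\mu^a,q\pm)$ follows from \eqref{mf}, \eqref{Th} and $\dim_HE(\mu^a,\kappa)=d$.

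In case (b), concavity gives $\Theta'(q_c+)>\kappa$. For $\alpha$ between these two numbers, the infimum in \eqref{mf} equals $\alpha q_c-\Theta(q_c)$. This is positive by Lemma \ref{der}. On the other hand $\Phi(\alpha)=-\infty$, and $\alpha q-\Theta(q)$ decreases immediately to the right of $q_c$. So Theorem \ref{mainB}(ii) shows that the formalism fails at $\alpha$.

Finally, if $p_i<\|T_i\|^d$ for all $i$, then $\kappa=d$ and $\ell/\chi_1>d$ for every invariant measure. Hence $\Theta(q)<d(q-1)$ for large negative $q$. \qed

\section{Final remarks}\label{S6}

The following cases are not settled by this paper.

\begin{itemize}
\item[(i)] For $s_0>1$ we treat only matrices of the form \eqref{block}. For general matrices one would need a version of Proposition \ref{cont} for projections in varying directions.
\item[(ii)] If $j\ge2$, we determine $\tau(\mu^a,q)$ only near $q=0$, and the spectrum only where it is at least $k_0$. The remaining part should involve the uniqueness sets of all the factors, and the ways in which one orbit can pass between them.
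\item[(iii)] If $j=1$ and $\alpha$ is not a one-sided derivative of $\Theta$, Theorem \ref{mainB}(ii) may give only an upper bound. The subshift $X$ need not be transitive, so its spectrum need not be concave.
\item[(iv)] Condition (A2) is used only in Step 3 of Lemma \ref{three}. Our results would hold in the four excluded cases if Proposition \ref{cont} were available there.
\end{itemize}

\end{document}
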